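\documentclass[11pt]{amsart}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm d}
\newcommand{\dfn}{:=}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\filt}[1]{\mathcal{#1}_\cdot}
\newcommand{\indic}{\mathbf{1}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}

\title[Projections via the Heat Kernel]{Projections of Scaled Bessel Processes via the Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kardaras and Ruf found the Doob-Meyer decomposition of a squared Bessel process of dimension $n \geq 2$, put in natural scale and projected on the filtration of a summand of dimension $m \in [0,n)$. We give a short proof of their theorem for all such $n$ and $m$. The scale function is a time integral of the heat kernel, and the heat kernel factorises over the two summands. This gives the conditional expected decrease of the projection in closed form, from which its finite-variation part can be read off.
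\end{abstract}

\maketitle

\section*{Introduction}

A local martingale may acquire a drift when it is projected on a smaller filtration. \textsc{F\"ollmer} and \textsc{Protter} \cite{FP} showed this for the reciprocal of the modulus of a three-dimensional Brownian motion: its projection on two coordinates is a local martingale, while its projection on one coordinate has a drift driven by local time. \textsc{Larsson} \cite{Lar} interpreted such drifts as compensators of explosion times under an extension of the \textsc{F\"ollmer} measure.

\textsc{Kardaras} and \textsc{Ruf} \cite{KR} extended the example to \textsc{Bessel} processes of arbitrary real dimensions, with two proofs. The first writes the projection as $f(t,X_t)$ and studies the singularity of $f$ at $x=0$ in three lemmas. It then combines a partial differential equation with a \textsc{Tanaka} formula to expand a regularisation of $f$, and passes to the limit term by term. The second, for $n>2$, computes a compensator under the \textsc{F\"ollmer} measure on the clock of inverse local time, and refers to the first for the martingale part. We know of no other proof of the general result.

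The proof below uses none of these tools. It rests on one computation, Lemma~\ref{L:Z}, which gives the conditional expected increments of the projection by a single formula for all $n$ and $m$. When $m<2$, the proposed drift has the same conditional expected increments, so that the remainder is a martingale. \textsc{It\^o}'s formula is needed only where $f$ is smooth, and no derivative of $f$ is estimated near the singularity.

The ingredients are classical: the Newtonian kernel as a time integral of the heat kernel, the identification of an increasing process by its potential, and the formula for the mean of a diffusion local time \cite{IM}, which we prove in the case required. For the loss of expectation of strict local martingales before projection, see \cite{ELY}. Our contribution is to notice that the factorisation of the heat kernel reduces the theorem to these facts.

\section{Main Result} \label{S:main}

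Let $n \geq 2$ and $0 \leq m < n$. Given independent Brownian motions $B^X$ and $B^Y$, let $X$ and $Y$ be the squared \textsc{Bessel} processes
\[
X_t = 1 + mt + 2\int_0^t \sqrt{X_u}\, \ud B^X_u, \qquad
Y_t = (n-m)t + 2\int_0^t \sqrt{Y_u}\, \ud B^Y_u, \qquad t \geq 0.
\]
Write $\filt{F}$ and $\filt{G}$ for the right-continuous filtrations generated by $X$ and by $(B^X,B^Y)$, respectively. We add the null sets to both, which affects none of the assertions. The sum $R \dfn X+Y$ is a squared \textsc{Bessel} process of dimension $n$ and never vanishes. Set $k \dfn (n-m)/2$ and, for $w>0$,
\[
s(w) \dfn \begin{cases} w^{1-n/2}, & \text{if $n>2$};\\ -\log w, & \text{if $n=2$},\end{cases}
\qquad\qquad
c \dfn \begin{cases} 1/\Gamma(n/2-1), & \text{if $n>2$};\\ 1, & \text{if $n=2$}.\end{cases}
\]
Since $ns'(w) + 2ws''(w) = 0$, the process $s(R)$ is a $\filt{G}$--local martingale. Its $\filt{F}$--optional projection is the $\filt{F}$--optional process $Z$ with $Z_\tau = \E[s(R_\tau) \mid \F_\tau]$ for every bounded $\filt{F}$ stopping time $\tau$.

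Let $\rho \dfn \inf\{t \geq 0 \mid X_t = 0\}$. For $0<m<2$, the \textsc{Markov} local time of $X$ at zero is
\begin{equation} \label{eq:loct}
\Lambda_t \dfn \lim_{\varepsilon \downarrow 0} \Lambda^\varepsilon_t, \qquad \text{where} \quad
\Lambda^\varepsilon_t \dfn m \varepsilon^{-m/2} \int_0^t \indic_{\{X_u < \varepsilon\}}\, \ud u, \qquad t \geq 0;
\end{equation}
see \S\ref{SS:facts}. Finally, define
\begin{equation} \label{eq:A}
A \dfn \begin{cases}
0, & \text{if $m \geq 2$};\\[2pt]
c\, \Gamma(m/2) \int_0^\cdot (2u)^{-k}\, \ud \Lambda_u, & \text{if $0<m<2$};\\[2pt]
2c \int_0^\cdot (2u)^{-k} \indic_{\{\rho \leq u\}}\, \ud u, & \text{if $m=0$}.
\end{cases}
\end{equation}
This process vanishes up to time $\rho>0$, and is finite, continuous, nondecreasing and $\filt{F}$--adapted. The following is \cite[Theorem~1.1]{KR}, with its cases collected in one formula.

\begin{thm} \label{T:1}
The projection $Z$ exists, and $Z_t = f(t,X_t)$ for all $t \geq 0$, where
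\begin{equation} \label{eq:f}
f(t,x) \dfn \frac{1}{\Gamma(k)} \int_0^\infty s(x+2tw)\, w^{k-1} \e^{-w}\, \ud w, \qquad (t,x) \in [0,\infty)^2 \setminus \{(0,0)\}.
\end{equation}
Moreover,
\begin{equation} \label{eq:main}
Z = s(1) + 2\int_0^\cdot f'_x(u,X_u) \sqrt{X_u}\, \ud B^X_u - A,
\end{equation}
where the integrand is read as zero on $\{X=0\}$; thus, for $m=0$, the integral stops at $\rho$.
\begin{itemize}
\item For $m \geq 2$, the process $Z$ is a local martingale but not a martingale.
\item For $0 \leq m<2$, the process $Z$ is a supermartingale but not a local martingale, and \eqref{eq:main} is its \textsc{Doob-Meyer} decomposition.
\end{itemize}
\end{thm}

In Section~\ref{S:2} we compute the conditional expected increments of $A$. In Section~\ref{S:3} we do the same for $Z$ and deduce the theorem.

\begin{rem}
For $m<2$, the proof shows that the stochastic integral in \eqref{eq:main} is a true martingale. This includes the case $n=2$, where $Z$ takes both signs.
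\end{rem}

\begin{rem}
Take $n=3$ and $m=1$, with $X$ the square of a Brownian motion started at one. If $L$ is the local time of that Brownian motion at zero, then $\Lambda = 2L$ and $A = \int_0^\cdot u^{-1}\, \ud L_u$, in agreement with \cite[Theorem~5.1]{FP}.
\end{rem}

\section{Squared Bessel Processes and Their Expected Local Time} \label{S:2}

\subsection{Standard facts} \label{SS:facts}

We take the following from \cite[Section~XI.1]{RY}. A squared \textsc{Bessel} process $V$ of dimension $d \geq 0$ is a \textsc{Feller} process. It does not reach zero if $d \geq 2$, and is absorbed there if $d=0$. When it starts at $x \geq 0$,
\begin{equation} \label{eq:laplace}
\E_x\big[\e^{-\lambda V_t}\big] = (1+2\lambda t)^{-d/2} \exp\left(-\frac{\lambda x}{1+2\lambda t}\right), \qquad \lambda, t \geq 0.
\end{equation}
For $d,t>0$, the right side equals $\e^{-x/(2t)}\sum_{j \geq 0} (x/(2t))^j (1+2\lambda t)^{-d/2-j}/j!$. Hence
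\begin{equation} \label{eq:mixture}
V_t \text{ has the law of } 2t\, \gamma_{d/2+J},
\end{equation}
where $\gamma_a$ has density $w^{a-1}\e^{-w}/\Gamma(a)$ and $J$ is an independent \textsc{Poisson} variable with mean $x/(2t)$. In particular, $Y_t$ has the law of $2t\gamma_k$.

Up to a constant, the heat kernel in dimension $d$, as a function of time and squared distance, is
\[
p_d(u,x) \dfn (2u)^{-d/2} \e^{-x/(2u)}, \qquad u>0, \quad x \geq 0.
\]
It satisfies
\begin{equation} \label{eq:kernel}
p_n(u,x+y) = p_m(u,x)\, p_{n-m}(u,y), \qquad \E_x[p_d(u,V_t)] = p_d(u+t,x);
\end{equation}
the second identity is \eqref{eq:laplace} with $\lambda = 1/(2u)$.

For $0<m<2$, the diffusion $X$ has jointly continuous occupation densities with respect to its speed measure $\frac12 x^{m/2-1}\ud x$; see \cite[Section~5.4]{IM} or \cite[Section~II.2]{BS}. This measure gives mass $\varepsilon^{m/2}/m$ to $[0,\varepsilon)$. Therefore, almost surely, the limit in \eqref{eq:loct} exists for all $t$ and is continuous in $t$. This fact is needed to state the theorem, and we quote nothing else about $\Lambda$.

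\subsection{The expected increase of $A$}

\begin{lem} \label{L:A}
If $0 \leq m<2$, then
\[
\E[A_{t+h} - A_t \mid \F_t] = 2c \int_0^h \frac{p_m(u,X_t)}{(2(t+u))^{k}}\, \ud u, \qquad t \geq 0, \quad h>0.
\]
\end{lem}

\begin{proof}
Let $m=0$. Since zero is absorbing, sending $\lambda$ to infinity in \eqref{eq:laplace} gives
$\P[\rho \leq t+u \mid \F_t] = \P[X_{t+u} = 0 \mid \F_t] = p_0(u,X_t)$, and the claim follows from \textsc{Tonelli}'s theorem.

Now let $0<m<2$, and set $b \dfn 2/\Gamma(m/2)$ and $q_\varepsilon(u,x) \dfn m\varepsilon^{-m/2}\, \P_x[X_u<\varepsilon]$. The probability $\P[\gamma_a<z]$ decreases in $a$. It is at most $z^a/\Gamma(a+1)$, and is asymptotic to this bound as $z \downarrow 0$. Thus \eqref{eq:mixture} yields
\begin{equation} \label{eq:q}
q_\varepsilon(u,x) \leq b\, (2u)^{-m/2}, \qquad \lim_{\varepsilon \downarrow 0} q_\varepsilon(u,x) = b\, p_m(u,x),
\end{equation}
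with only the event $\{J=0\}$ contributing to the limit. By the \textsc{Markov} property, and because $m<2$,
\begin{equation} \label{eq:first}
\E[\Lambda^\varepsilon_{t+h} - \Lambda^\varepsilon_t \mid \F_t] = \int_0^h q_\varepsilon(u,X_t)\, \ud u \leq C_h \dfn b \int_0^h (2u)^{-m/2}\, \ud u < \infty.
\end{equation}
As in \textsc{Kac}'s moment formula, it follows for every $T>0$ that
\[
\E\big[(\Lambda^\varepsilon_T)^2\big] = 2\, \E\left[\int_0^T \E[\Lambda^\varepsilon_T - \Lambda^\varepsilon_u \mid \F_u]\, \ud \Lambda^\varepsilon_u\right] \leq 2C_T^2.
\]
Hence the convergence in \eqref{eq:loct} also holds in $L^1$. Using \eqref{eq:q} and dominated convergence in \eqref{eq:first}, we obtain
\[
\E[\Lambda_{t+h} - \Lambda_t \mid \F_t] = b \int_0^h p_m(u,X_t)\, \ud u, \qquad h>0.
\]
For each $F \in \F_t$, the measures $\E[\indic_F\, \ud \Lambda_{t+u}]$ and $b\, \E[\indic_F\, p_m(u,X_t)]\, \ud u$ in the variable $u>0$ therefore have the same finite distribution function. Integrating $c\,\Gamma(m/2)(2(t+u))^{-k}$ over $(0,h]$ against both proves the claim.
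\end{proof}

\section{A Heat Kernel Proof of Theorem~\ref{T:1}} \label{S:3}

\subsection{The expected decrease of the projection}

The next lemma holds for all $n \geq 2$ and $m \in [0,n)$.

\begin{lem} \label{L:Z}
The random variable $s(R_\tau)$ is integrable for each bounded $\filt{G}$ stopping time $\tau$, and
\[
\E[s(R_t) - s(R_{t+h}) \mid \F_t] = 2c \int_0^h \frac{p_m(u,X_t)}{(2(t+u))^{k}}\, \ud u, \qquad t \geq 0, \quad h>0.
\]
\end{lem}

\begin{proof}
We have $|s(w)| \leq s(w) + 2w$, and $(s(R_t) + 2R_t - 2nt)_{t \geq 0}$ is a local martingale. Stopping it and applying \textsc{Fatou}'s lemma gives $\E[|s(R_\tau)|] \leq s(1) + 2 + 2n\E[\tau] < \infty$.

The substitution $\lambda = 1/(2u)$ shows that
\[
2c \int_0^\infty (2u)^{-n/2-1} \e^{-w/(2u)}\, \ud u = c\, \Gamma(n/2)\, w^{-n/2} = -s'(w), \qquad w>0.
\]
Integrating in $w$ from $R_t$ to $R_{t+h}$, we get
\begin{equation} \label{eq:newton}
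s(R_t) - s(R_{t+h}) = 2c \int_0^\infty \big(p_n(u,R_t) - p_n(u,R_{t+h})\big)\, \ud u.
\end{equation}
Set $g(u) \dfn p_m(u,X_t)(2(t+u))^{-k}$. By \eqref{eq:kernel} and the independence of $X$ and $Y$,
\[
\E[p_n(u,R_{t+r}) \mid \F_t] = p_m(u+r,X_t)\, p_{n-m}(u+t+r,0) = g(u+r), \qquad r \geq 0.
\]
The sign of the integrand in \eqref{eq:newton} does not depend on $u$, and the left side is integrable. Thus \textsc{Fubini}'s theorem applies, and
\[
\E[s(R_t) - s(R_{t+h}) \mid \F_t] = 2c \int_0^\infty \big(g(u) - g(u+h)\big)\, \ud u = 2c \int_0^h g(u)\, \ud u.
\]
The last equality follows by telescoping, as $0 \leq g(u) \leq (2u)^{-n/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}}

There are four steps. The first and third are routine and follow \cite{KR}; for the third, see also \cite[Theorem~3.7]{FP}.

\bigskip

\noindent $\bullet$ \underline{Step 1}: \emph{The projection.}
By \eqref{eq:mixture}, $f(t,x) = \E[s(x+Y_t)]$. If $\tau$ is a bounded $\filt{F}$ stopping time, then $s(R_\tau)$ is integrable by Lemma~\ref{L:Z}, the pair $(\tau,X_\tau)$ is $\F_\tau$--measurable, and $Y$ is independent of $\F_\tau$. Hence $\E[s(R_\tau) \mid \F_\tau] = f(\tau,X_\tau)$, which says that $Z = f(\cdot,X)$.

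Every derivative of $s$ is bounded on $[\delta,\infty)$ for each $\delta>0$, so $f$ is smooth on $[0,\infty) \times (0,\infty)$. If $m \geq 2$, then $X$ stays positive. If $m<2$, then $s(w)w^{k-1}$ is integrable near zero, so $f$ is also finite and continuous on $(0,\infty) \times [0,\infty)$ by dominated convergence. In both cases $Z$ is continuous, with $Z_0 = s(1)$. By Lemma~\ref{L:Z}, it is a supermartingale with strictly decreasing expectation, and so is not a martingale.

\bigskip

\noindent $\bullet$ \underline{Step 2}: \emph{The case $m<2$.}
The right sides in Lemmas~\ref{L:A} and~\ref{L:Z} are the same. Taking $t=0$ gives $\E[A_h] = \E[Z_0 - Z_h] \in (0,\infty)$ for $h>0$, and general $t$ then shows that $Z+A$ is a martingale. So $-A$ is the finite-variation part in the \textsc{Doob-Meyer} decomposition of $Z$. As $A$ is continuous, nondecreasing and not identically zero, $Z$ is not a local martingale.

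\bigskip

\noindent $\bullet$ \underline{Step 3}: \emph{The case $m \geq 2$.}
The $\filt{F}$ stopping times $\sigma_j \dfn \inf\{t \geq 0 \mid X_t \leq 1/j\}$, $j \in \mathbb N$, increase to infinity. Here $n>2$, so $0 < s(R) \leq s(1/j)$ up to time $\sigma_j$, and $s(R_{\cdot \wedge \sigma_j})$ is a $\filt{G}$--martingale. Consequently, $\E[Z_{\tau \wedge \sigma_j}] = \E[s(R_{\tau \wedge \sigma_j})] = 1$ for every bounded $\filt{F}$ stopping time $\tau$. Thus $Z_{\cdot \wedge \sigma_j}$ is an $\filt{F}$--martingale, and $Z$ is a local martingale.

\bigskip

\noindent $\bullet$ \underline{Step 4}: \emph{The stochastic integral.}
In every case, $M \dfn Z+A$ is now known to be a continuous $\filt{F}$--local martingale. So is
\[
N_t \dfn X_t - 1 - mt = 2\int_0^t \sqrt{X_u}\, \ud B^X_u, \qquad t \geq 0,
\]
being a continuous $\filt{G}$--local martingale adapted to $\filt{F}$. Let $H \dfn f'_x(\cdot,X)$ on $\{X>0\}$ and $H \dfn 0$ on $\{X=0\}$. It remains to show that $M = s(1) + \int_0^\cdot H_u\, \ud N_u$.

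Apart from time zero, the set $\{X>0\}$ is the union of the countably many stochastic intervals $(r,\sigma_{r,j}]$, where $r \geq 0$ is rational, $j \in \mathbb N$, and $\sigma_{r,j} \dfn \inf\{t \geq r \mid X_t \leq 1/j\}$. (A similar covering is used in the proof of \cite[Theorem~2]{Lar}.) On each such interval $I$, \textsc{It\^o}'s formula applies to $f(\cdot,X)$. It shows that the continuous local martingale $\int_0^\cdot \indic_I(u)\, (\ud M_u - H_u\, \ud N_u)$ has finite variation, and therefore vanishes.

Next, $\ud[M,M]$ does not charge $\{X=0\}$. This set is empty if $m \geq 2$. If $m<2$, then $f(t,0)$ equals $t^{1-n/2}f(1,0)$ for $n>2$ and $f(1,0) - \log t$ for $n=2$, and so is smooth in $t>0$. On each interval $[r,\infty)$ with $r>0$, the process $U \dfn Z - f(\cdot,0)$ is thus a continuous semimartingale that vanishes on $\{X=0\}$ and has $\ud[U,U] = \ud[M,M]$. By the occupation times formula \cite[Corollary~VI.1.6]{RY}, the quadratic variation of a continuous semimartingale does not charge its zero set, which proves the assertion.

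The last two paragraphs give $\int_0^\cdot H_u^2\, \ud[N,N]_u = [M,M] < \infty$, so $\int_0^\cdot H_u\, \ud N_u$ is well defined. They also show that the quadratic variation of the continuous local martingale $M - \int_0^\cdot H_u\, \ud N_u$ charges neither $\{X>0\}$ nor $\{X=0\}$. This local martingale is therefore constant, equal to $s(1)$, which is \eqref{eq:main}. \qed

\begin{thebibliography}{ELY99}

\bibitem[BS02]{BS}
A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, second ed., Birkh\"auser, Basel, 2002.

\bibitem[ELY99]{ELY}
K.~D. Elworthy, X.-M. Li, and M.~Yor, \emph{The importance of strictly local martingales; applications to radial Ornstein-Uhlenbeck processes}, Probab. Theory Related Fields \textbf{115} (1999), 325--355.

\bibitem[FP11]{FP}
H.~F\"ollmer and P.~Protter, \emph{Local martingales and filtration shrinkage}, ESAIM Probab. Stat. \textbf{15} (2011), S25--S38.

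\bibitem[IM65]{IM}
K.~It\^o and H.~P. McKean, \emph{Diffusion Processes and Their Sample Paths}, Springer, Berlin, 1965.

\bibitem[KR19]{KR}
C.~Kardaras and J.~Ruf, \emph{Projections of scaled Bessel processes}, Electron. Commun. Probab. \textbf{24} (2019), 1--11. We refer to the longer version, arXiv:1805.01404.

\bibitem[Lar14]{Lar}
M.~Larsson, \emph{Filtration shrinkage, strict local martingales and the F\"ollmer measure}, Ann. Appl. Probab. \textbf{24} (2014), no.~4, 1739--1766.

\bibitem[RY99]{RY}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, third ed., Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
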